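\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\qed}{\hfill$\square$}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title{\bf Nonexistence of a normal pivot and the validity of percentile bootstrap intervals under cube root asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bootstrap is inconsistent for estimators that converge at the cube root rate, such as the maximum score, Grenander and isotonic regression estimators. Simulations have nevertheless suggested that the ordinary percentile interval overcovers, and the same has been observed for Bayesian credible intervals in monotone regression. We prove both statements. For a general class of cube root M-estimators in any fixed dimension, the limiting coverage of the percentile interval strictly exceeds the nominal level, at every level. No tuning parameter is involved, and the range of 39 bootstrap estimates is already an asymptotically valid 95\% interval. The result follows from a dichotomy for symmetric Gaussian limit problems: either a normal pivot exists and the interval is exact at all levels, or the interval is conservative at all levels. The basic bootstrap interval, although equally long, undercovers severely at high confidence levels. Finally, a double bootstrap with a subsampled first stage shortens the percentile interval and makes its limiting coverage exact.
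\end{abstract}

\section{Introduction}\label{sec:1}

Many estimators used in econometrics and biostatistics maximize a criterion that is discontinuous in the parameter. Examples include the maximum score estimator of \citet{manski1975} and the mode estimator of \citet{chernoff1964}. Estimators of monotone densities and regression functions have the same structure. Interval estimation is difficult in these problems, because the limit distribution is not normal and depends on quantities that are hard to estimate. We show that the unmodified percentile bootstrap interval is asymptotically valid for them.

We work in the following setting.

\medskip
\noindent\textbf{The cube root model.} The observations $X_1,\dots,X_n$ are independent copies of $X$, and $\hat\theta$ maximizes $n^{-1}\sum_i m_\theta(X_i)$ over $\Theta\subset\R^d$. Near the true value $\theta_0$, the difference $m_\theta(X)-m_{\theta_0}(X)$ has a negative mean of order $|\theta-\theta_0|^2$ and a variance of order $|\theta-\theta_0|$.
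\medskip

\citet{kim1990} showed that $n^{1/3}(\hat\theta-\theta_0)$ converges in distribution to $\tau(G)$, where $G$ is a centered Gaussian process, $V$ is a positive definite matrix, and
\begin{equation}\label{tau}
\tau(g)=\argmax_{t\in\R^d}\{g(t)-q(t)\},\qquad q(t)=\tfrac12t^\top Vt .
\end{equation}
For a bootstrap estimate $\hat\theta^*$, the limit of $n^{1/3}(\hat\theta^*-\theta_0)$ is $\tau(G+G')$, with $G'$ an independent copy of $G$. The conditional law of $\tau(G+G')-\tau(G)$ given $G$ is not the law of $\tau(G)$, so the bootstrap is inconsistent; see \citet{abrevaya2005}, \citet{leger2006}, \citet{kosorok2008} and \citet{sen2010}.

This finding led to several replacements. Subsampling \citep{delgado2001} and the $m$ out of $n$ bootstrap \citep{lee2006} require a resample size. \citet{cattaneo2020} reshape the bootstrap criterion using an estimate of $V$, which requires a bandwidth or a step size. \citet{kuchibhotla2024} avoid tuning by splitting the sample. For monotone functions one can also invert the likelihood ratio test of \citet{banerjee2001}.

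Inconsistency, however, does not determine the sign of the coverage error. In simulations with Chernoff's estimator, \citet{leger2006} found that the basic bootstrap interval undercovers while the percentile interval overcovers. A parallel observation arose in Bayesian monotone regression. \citet{chakraborty2021} showed that their equal-tailed $100(1-\alpha)\%$ projection-posterior interval has limiting coverage $\PP(\alpha/2\le Z_B\le1-\alpha/2)$, where
\begin{equation}\label{ZB}
Z_B=\PP\Big(\argmin_{t\in\R}\{W_1(t)+W_2(t)+t^2\}\ge0\,\Big|\,W_1\Big)
\end{equation}
and $W_1,W_2$ are independent two-sided Brownian motions. Their Monte Carlo tables of this Bayes--Chernoff distribution put the coverage above $1-\alpha$. \citet{wang2023} reported the same effect with several covariates, and \citet{groeneboom2023} connected it with the percentile bootstrap. To our knowledge, the evidence for the inequality has remained numerical, even for \eqref{ZB}. For $d\ge2$ no single table could settle the question, since the covariance of $G$ is an infinite-dimensional nuisance parameter.

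Our results parallel the work of \citet{chen2024} on small area prediction intervals. They separate models according to whether a pivot exists. When it does not, they show that under symmetry and further conditions the leading coverage error of the single bootstrap is positive, and they remove that error by a second bootstrap stage. We find a similar pattern in the cube root model, and follow them in adding a second stage. Their sign comes from an asymptotic expansion, which is not available here because the error does not vanish. We obtain the sign from Gaussian isoperimetry instead.

Two quantities are central. For a scalar target $\psi_0=\psi(\theta_0)$ with gradient $c$, let
\begin{equation}\label{U}
U_n=\PP^*\{\psi(\hat\theta^*)\le\psi_0\},\qquad U=\PP\{c^\top\tau(G+G')<0\mid G\}.
\end{equation}
The first determines whether the percentile interval covers, and the second is its limit in distribution. The classical justification of the percentile method \citep{efron1981} assumes that the estimation error is a normal pivot on some scale, which makes $U$ uniform. We prove that no such pivot exists in the cube root model, and that its absence forces $U$ to be strictly more concentrated about $1/2$ than a uniform variable.

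Section~\ref{sec:2} lists the notation and conditions. Section~\ref{sec:3} gives the dichotomy and the coverage of single bootstrap intervals. Section~\ref{sec:4} treats the double bootstrap, and Section~\ref{sec:5} works out three examples. Section~\ref{sec:6} discusses the scope of the results. All proofs are in the appendices.

\section{Notation and regularity conditions}\label{sec:2}

Subtracting $m_{\theta_0}$ from $m_\theta$ changes no maximizer, so we take $m_{\theta_0}=0$. Our notation is as follows:
\begin{description}
\item $M(\theta)=\E m_\theta(X)$, the population criterion;
\item $M_n^w(\theta)=n^{-1}\sum_iw_im_\theta(X_i)$, the sample criterion with weights $w=(w_1,\dots,w_n)$;
\item $\hat\theta$ and $\hat\theta^*$, the estimates with unit weights and with bootstrap weights;
\item $\hat\psi=\psi(\hat\theta)$ and $\hat\psi^*=\psi(\hat\theta^*)$, where $\psi$ is real, measurable, and differentiable at $\theta_0$ with gradient $c\ne0$;
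\item $\PP^*$, probability given the data, and $\Rightarrow$, convergence in distribution;
\item $\Phi$ and $\phi$, the standard normal distribution function and density.
\end{description}

The regularity conditions are of the type used by \citet{kim1990}.
\begin{itemize}
\item[R1:] $\theta_0$ is an interior point of the Borel set $\Theta$, $\sup_{|\theta-\theta_0|\ge\delta}M(\theta)<0$ for each $\delta>0$, and $M(\theta_0+t)=-\frac12t^\top Vt+o(|t|^2)$ with $V$ positive definite.
\item[R2:] $m_\theta(x)$ is jointly measurable, and $\{m_\theta:\theta\in\Theta\}$ is a VC-subgraph class with a square integrable envelope.
\item[R3:] There are measurable functions $F_\delta\ge\sup_{|\theta-\theta_0|\le\delta}|m_\theta|$ such that $\E\{F_\delta(X)^2+F_\delta(X)^3\}=O(\delta)$ as $\delta\downarrow0$.
\item[R4:] There is a continuous function $L$, positive except at $0$, such that as $\delta\downarrow0$,
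\[
\delta^{-1}\E\{m_{\theta_0+\delta s}(X)-m_{\theta_0+\delta t}(X)\}^2\to L(s-t)
\]
uniformly for $s,t$ in compact sets.
\item[R5:] The bootstrap weights are independent of the data. They are either multinomial with $n$ trials and equal probabilities, or i.i.d.\ from a fixed law on $[0,\infty)$ with mean one, variance one and a finite third moment. The estimate is a measurable function of the data and weights that maximizes $M_n^w$ up to a nonrandom error $o(n^{-2/3})$.
\end{itemize}

Multinomial weights give Efron's bootstrap, and standard exponential weights give the Bayesian bootstrap. In \eqref{tau} and \eqref{U}, $G$ is the continuous centered Gaussian process with $G(0)=0$ and $\E\{G(s)-G(t)\}^2=L(s-t)$. We write $K$ for the distribution function of $U$.

\section{Single bootstrap}\label{sec:3}

For $\alpha\in(0,1)$, the percentile interval is computed in three steps.
\begin{itemize}
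\item[1.] Draw the weights, maximize $M_n^w$, and record $\hat\psi^*$.
\item[2.] For $0<a\le1/2$, define the bootstrap quantiles
\[
l_n(a)=\inf\{x:\PP^*(\hat\psi^*\le x)\ge a\},\qquad r_n(a)=\sup\{x:\PP^*(\hat\psi^*\ge x)\ge a\}.
\]
\item[3.] Report $\hat I^s=[\,l_n(\alpha/2),\,r_n(\alpha/2)\,]$.
\end{itemize}
By these definitions,
\begin{equation}\label{miss}
\psi_0<l_n(a)\iff U_n<a,\qquad \psi_0>r_n(a)\iff\PP^*(\hat\psi^*\ge\psi_0)<a,
\end{equation}
and the two events are disjoint.

We first describe the limit problem without reference to any estimator. Let $\xi$ and $\xi'$ be independent sequences of independent standard normal variables, representing the sampling noise and the resampling noise. Let $A\subset\R^{\mathbb N}$ be a Borel set, representing the event that a bootstrap estimate falls below the true value. We say that a \emph{normal pivot exists} if, for some unit vector $e\in\ell^2$ and some constant $z_0$,
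\begin{equation}\label{pivot}
\ind\{\xi+\xi'\in A\}=\ind\{z_0+\langle e,\xi+\xi'\rangle>0\}\quad\text{almost surely}.
\end{equation}
Asymptotically linear estimators have this form with $z_0=0$.

\begin{theorem}\label{thm:dich}
Suppose $0<\PP(\xi+\xi'\in A)<1$. Then $H=\Phi^{-1}\{\PP(\xi+\xi'\in A\mid\xi)\}$ is almost surely finite and has a continuous distribution function $F$. Exactly one of the following holds.
\begin{itemize}
\item[(a)] A normal pivot exists, and $H\sim\mathcal N(z_0,1)$.
\item[(b)] The function $\Phi^{-1}\{F(z)\}-z$ is strictly increasing on $\{z:0<F(z)<1\}$.
\end{itemize}
In particular, if $H$ is symmetric about zero, then $\PP\{\Phi(H)\le a\}=a$ for every $a\in(0,1/2)$ in case (a), and $\PP\{\Phi(H)\le a\}<a$ for every such $a$ in case (b).
\end{theorem}

The proof is in Appendix A. Nothing is assumed about the shape of $A$, which matters because the event in \eqref{U} is neither convex nor smooth. Our main result places every cube root problem in case (b).

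\begin{theorem}\label{thm:main}
Under R1--R5, for every $a\in(0,1/2)$,
\begin{equation}\label{onesided}
\lim_{n\to\infty}\PP\{\psi_0<l_n(a)\}=\lim_{n\to\infty}\PP\{\psi_0>r_n(a)\}=K(a),\qquad 0<K(a)<a .
\end{equation}
Hence, for every $\alpha\in(0,1)$,
\begin{equation}\label{cover}
\lim_{n\to\infty}\PP(\psi_0\in\hat I^s)=1-2K(\alpha/2)>1-\alpha .
\end{equation}
The length of $\hat I^s$ is $O_p(n^{-1/3})$. Moreover, there is $\kappa>1$, depending on $(L,V,c)$, such that $2K(\alpha/2)\le\alpha^\kappa$ for all sufficiently small $\alpha$.
\end{theorem}

The proof occupies Appendices B and C.

\begin{remark}\label{rem:bayes}\rm
When $d=1$, $G$ is a multiple of two-sided Brownian motion. By scaling and reflection, $U$ has the law of $Z_B$ in \eqref{ZB}. Therefore
\[
\PP(\alpha/2\le Z_B\le1-\alpha/2)>1-\alpha\qquad\text{for all }\alpha\in(0,1),
\]
which is the overcoverage observed by \citet{chakraborty2021}. Theorem~\ref{thm:dich} also gives the weak inequality for any other conditional probability of this Gaussian form whose law is symmetric about $1/2$. This includes the symmetric limits among those of \citet{wang2023}.
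\end{remark}

\begin{remark}\rm
As in \citet{chen2024}, a single moment can detect the absence of a pivot. In the symmetric case of Theorem~\ref{thm:dich}, the second moment of $\Phi(H)$ is $1/3$ in case (a) and is smaller in case (b); take $B=2$ and $j=1$ in \eqref{beta} below. This moment is the limiting probability that two independent bootstrap estimates both fall below the true value.
\end{remark}

Maximizing a discontinuous criterion is expensive, so the number of bootstrap replications matters. The guarantee holds with a fixed number of them.

\begin{Proposition}\label{prop:B}
Assume R1--R5. Fix integers $B$ and $j$ with $1\le j\le B/2$, and let $\hat\psi^*_{(1)}\le\dots\le\hat\psi^*_{(B)}$ be the ordered estimates from $B$ independent draws of the weights. Then
\[
\lim_{n\to\infty}\PP\big(\hat\psi^*_{(j)}\le\psi_0\le\hat\psi^*_{(B+1-j)}\big)>1-\frac{2j}{B+1}.
\]
\end{Proposition}

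Taking $B=39$ and $j=1$ gives a 95\% interval. Next consider the basic interval $\hat I^b=[\,2\hat\psi-r_n(\alpha/2),\,2\hat\psi-l_n(\alpha/2)\,]$, which is the reflection of $\hat I^s$ about $\hat\psi$.

\begin{Proposition}\label{prop:basic}
Assume R1--R5 and let $\beta\in(1/3,1)$. For all sufficiently small $\alpha$,
\[
\liminf_{n\to\infty}\PP(\psi_0\notin\hat I^b)\ge\alpha^\beta .
\]
\end{Proposition}

Both propositions are proved in Appendix D. As $\alpha\downarrow0$, the ratio of limiting to nominal error thus tends to zero for $\hat I^s$ and to infinity for $\hat I^b$. The contrast seen by \citet{leger2006} therefore holds at high confidence levels throughout the model.

\section{Double bootstrap}\label{sec:4}

By Theorem~\ref{thm:main}, exact coverage requires the level $a_\alpha$ that solves $K(a_\alpha)=\alpha/2$. For $d=1$ this is a universal constant. For $d\ge2$ the definition of $K$ involves $(L,V,c)$, and we estimate it by a second level of resampling. The construction combines prepivoting \citep{beran1987} with subsampling \citep{politis1994}; see \citet{cheung2005} for a related iteration in other nonregular models. Choose integers $b=b_n$ with $b\to\infty$ and $b/n\to0$.

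\begin{itemize}
\item[1.] \textit{\textbf{First stage.}} Form the ordered subsamples $S$ of size $b$, drawn without replacement.
\item[2.] \textit{\textbf{Second stage.}} Apply the single bootstrap to each $S$, as a data set of size $b$. Let $Z_S$ be the bootstrap probability that the resulting estimate is at most the full-sample estimate $\hat\psi$.
\item[3.] \textit{\textbf{Calibration.}} Let $\hat a$ be the $\alpha/2$ quantile of the values $Z_S$, truncated to $[\alpha/2,1/2]$. Report $\hat I^d=[\,l_n(\hat a),\,r_n(\hat a)\,]$.
\end{itemize}

The subsamples determine only the level. The endpoints still come from the full-sample bootstrap, and $\hat I^d\subset\hat I^s$ always.

\begin{theorem}\label{thm:double}
Under R1--R5, for every $\alpha\in(0,1)$, $\hat a$ converges in probability to $a_\alpha\in(\alpha/2,1/2)$, and
\[
\lim_{n\to\infty}\PP(\psi_0\in\hat I^d)=1-\alpha .
\]
\end{theorem}

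The proof is in Appendix E.

\section{Examples}\label{sec:5}

\subsection{Maximum score estimation}

Let $Y\in\{0,1\}$ be a response with covariates $(Z_0,Z)\in\R\times\R^d$, and put $T=Z_0+Z^\top\theta_0$. The maximum score estimator corresponds to
\[
m_\theta=(2Y-1)\big[\ind\{Z_0+Z^\top\theta\ge0\}-\ind\{T\ge0\}\big].
\]
Let $\Theta$ be compact with $\theta_0$ in its interior, and let $\E ZZ^\top$ be finite and nonsingular. Suppose that the conditional density $p(s\mid z)$ of $T$ is positive, uniformly bounded and continuous in $s$. Suppose also that $\eta(s,z)=\E(2Y-1\mid T=s,Z=z)$ satisfies $0<\eta(s,z)/s\le C$ for $s\ne0$, and that $\eta(s,z)/s\to\dot\eta(z)>0$ as $s\to0$.

Then $M(\theta_0+t)=\E\int_{-Z^\top t}^0\eta(s,Z)p(s\mid Z)\,ds$ is continuous, and negative for $t\ne0$. Dominated convergence gives R1 and R4 with
\[
V=\E\{\dot\eta(Z)p(0\mid Z)ZZ^\top\},\qquad L(t)=\E\{p(0\mid Z)|Z^\top t|\}.
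\]
Half-spaces form a VC class, which gives R2, and R3 holds with $F_\delta=\ind\{|T|\le\delta|Z|\}$. The ordinary percentile interval is therefore asymptotically valid for each coefficient.

\subsection{Monotone density and regression functions}

Consider Efron's bootstrap in the following two problems.
\begin{itemize}
\item[(i)] $X$ has a nonincreasing density $p$ on $[0,\infty)$, and $\psi_0=p(x_0)$ at a point $x_0>0$ with $p'(x_0)<0$. The Grenander estimator is the left derivative at $x_0$ of the least concave majorant of the empirical distribution function.
\item[(ii)] Pairs $(X,Y)$ are observed with $X\in(0,1)$. The function $\mu(x)=\E(Y\mid X=x)$ is nondecreasing, and $\psi_0=\mu(x_0)$ at a point $x_0\in(0,1)$ with $\mu'(x_0)>0$. The density $p$ of $X$ and the variance $\sigma^2(x)=\mathrm{Var}(Y\mid X=x)$ are continuous and positive at $x_0$, and $\E(|Y|^3\mid X)$ is bounded. The estimator is the isotonic least squares fit, extended to a right-continuous step function with jumps only at design points.
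\end{itemize}
With binary $Y$, problem (ii) includes maximum likelihood estimation from current status data.

\begin{Proposition}\label{prop:mono}
In problems (i) and (ii), statements \eqref{onesided} and \eqref{cover} and the conclusion of Proposition~\ref{prop:B} hold, with $K$ the distribution function of $Z_B$.
\end{Proposition}

The proof is in Appendix F.

\section{Discussion}\label{sec:6}

In the cube root model the bootstrap does not estimate the sampling distribution, yet its quantiles are valid confidence limits. Two properties account for this. The resampling noise is asymptotically an independent copy of the Gaussian sampling noise, and the limit problem is invariant under reflection. The second property comes from R4, and some such centering is needed: in case (a) of Theorem~\ref{thm:dich} with $z_0\ne0$, the equal-tailed interval undercovers.

Our statements are limits under a fixed distribution. They do not give a rate for the coverage error, or uniformity over all monotone functions. The choice of $b$ in Section~\ref{sec:4} is left open, although the single bootstrap does not need it. We have also not determined the best exponent $\kappa$, or whether the basic interval undercovers at every level.

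\appendix

\section{Proof of Theorem \ref{thm:dich}}

Put $u(x)=\PP(x+\xi'\in A)$ and $H(x)=\Phi^{-1}\{u(x)\}$, so that $H=H(\xi)$. The Cameron--Martin formula gives, for $h\in\ell^2$,
\begin{equation}\label{CM}
u(x+h)=\E\big[\ind_A(x+\xi')\exp\{\langle h,\xi'\rangle-|h|^2/2\}\big].
\end{equation}

\emph{Step 1: finiteness and continuity.} By \eqref{CM}, the sets $\{u=0\}$ and $\{u=1\}$ are unaffected by changing finitely many coordinates. Since $0<\E u(\xi)<1$, Kolmogorov's zero--one law shows that both are null. We work from now on in the invariant set $\{0<u<1\}$.

Again by \eqref{CM}, $u$ is real analytic in its first $k$ coordinates when the others are fixed. A level set of an analytic function is either null or the whole space. Hence, for every $k$, the event $\{u(\xi)=a\}$ agrees almost surely with an event determined by $\xi_{k+1},\xi_{k+2},\dots$, and so it has probability zero or one.

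To exclude probability one, expand $\ind_A(\xi+\xi')$ in Hermite polynomials of $(\xi+\xi')/\sqrt2$. Conditioning on $\xi$ maps each such polynomial of degree $k$ to $2^{-k/2}$ times the same polynomial of $\xi$. The indicator is not almost surely constant, so neither is $u(\xi)$. Thus $F$ is continuous.

\emph{Step 2: a gradient bound.} The inequality in this step is known \citep{bakry1996}. We prove it in order to identify the case of equality. By \eqref{CM}, $\partial_ju(x)=\E\{\xi_j'\ind_A(x+\xi')\}$, and $\nabla u(x)\in\ell^2$ by Bessel's inequality. If $\nabla u(x)\ne0$, let $e(x)=\nabla u(x)/|\nabla u(x)|$ and $Z=\langle e(x),\xi'\rangle$. Since $\PP\{Z>-H(x)\}=u(x)$,
\[
\phi\{H(x)\}-|\nabla u(x)|=\E\Big[\{Z+H(x)\}\big(\ind\{Z>-H(x)\}-\ind_A(x+\xi')\big)\Big].
\]
The integrand is nonnegative. Therefore $|\nabla H(x)|=|\nabla u(x)|/\phi\{H(x)\}\le1$, with equality exactly when
\begin{equation}\label{half}
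\ind_A(x+\xi')=\ind\{\langle e(x),\xi'\rangle>-H(x)\}\quad\text{almost surely}.
\end{equation}

Let $N=\{x:|\nabla H(x)|=1\}$. If $x\in N$ and $h\in\ell^2$, then \eqref{half} remains true with $\xi'+h$ in place of $\xi'$, because the two have equivalent laws. It follows that
\[
x+h\in N,\qquad e(x+h)=e(x),\qquad H(x+h)=H(x)+\langle e(x),h\rangle .
\]
By the zero--one law, $\PP(\xi\in N)$ is zero or one. If it is one, the same law shows first that $e(\xi)$ is a constant $e$, and then that $H(\xi)-\langle e,\xi\rangle$ is a constant $z_0$. Now \eqref{half} gives \eqref{pivot}, and we are in case (a).

\emph{Step 3: the remaining case.} Suppose $|\nabla H(\xi)|<1$ almost surely, and put $J=\phi\circ\Phi^{-1}$, with $J(0)=J(1)=0$. The inequality of \citet{bobkov1997} states that for smooth $f:\R^k\to[0,1]$, under the standard Gaussian measure,
\[
J(\E f)\le\E\{J(f)^2+|\nabla f|^2\}^{1/2}.
\]
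The right side is at most $\E J(f)+\E|\nabla f|$. Let $\chi:\R\to[0,1]$ be continuously differentiable with bounded derivative, and apply the inequality to $f_k=\E\{\chi(H)\mid\xi_1,\dots,\xi_k\}$. This function is continuously differentiable, and Jensen's inequality gives $\E|\nabla f_k|\le\E\{|\chi'(H)|\,|\nabla H|\}$. By martingale convergence,
\begin{equation}\label{bob}
J\{\E\chi(H)\}\le\E J\{\chi(H)\}+\E\{|\chi'(H)|\,|\nabla H|\}.
\end{equation}

Since $F$ is continuous, \eqref{bob} extends by approximation to the function $\chi$ that equals one on $(-\infty,z]$, vanishes on $[z+\epsilon,\infty)$, and is linear in between. Choose a version of $v(y)=\E(|\nabla H|\mid H=y)$ with $0\le v<1$ everywhere. Then
\[
J\{\E\chi(H)\}\le\PP(z<H<z+\epsilon)+\frac1\epsilon\int_z^{z+\epsilon}v\,dF .
\]
The absolutely continuous part of the measure $v\,dF$ has density $vF'$. Letting $\epsilon\downarrow0$, we obtain $J\{F(z)\}\le v(z)F'(z)$ for Lebesgue almost every $z$.

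Where $0<F<1$ the left side is positive, so $(\Phi^{-1}\circ F)'=F'/J(F)>1$ almost everywhere on that interval. An increment of a nondecreasing function is at least the integral of its derivative. This proves (b).

In case (a), $\Phi^{-1}\{F(z)\}-z$ is constant, so the two cases are exclusive. Finally, under symmetry $F(0)=1/2$. Then $z_0=0$ in case (a), and $F(z)<\Phi(z)$ for all $z<0$ in case (b). \qed

\section{The limit problem}

\subsection*{Representation and scaling}

By R4, $L$ is even, $L(\lambda t)=\lambda L(t)$ for $\lambda>0$, and $L(s-t)$ is a limit of squared Hilbert space distances. By Schoenberg's theorem, $e^{-L}$ is then the characteristic function of a symmetric stable law of index one. The spectral representation of such laws \citep[Section 2.4]{samorodnitsky1994} gives a finite measure $\rho$ on the unit sphere with
\[
L(t)=\int|u^\top t|\,\rho(du).
\]
The matrix $\int uu^\top\rho(du)$ is nonsingular because $L(t)>0$ for $t\ne0$.

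Let $\mathcal H=L^2(\rho(du)\,dx)$, where $x\in\R$, with norm $|\cdot|$. For $f\in\mathcal H$ define
\[
h_f(t)=\int\!\!\int_0^{u^\top t}f(u,x)\,dx\,\rho(du).
\]
The functional $f\mapsto h_f(s)-h_f(t)$ has squared norm $L(s-t)$. We may therefore take $G(t)=\sum_j\xi_jh_{f_j}(t)$ for an orthonormal basis $(f_j)$ of $\mathcal H$. The choice $f(u,x)=y^\top u\,\ind\{|x|\le R\}$, with $y\in\R^d$, shows that
\begin{equation}\label{linear}
\text{on any ball }\{|t|\le R\},\text{ every linear function coincides with some }h_f .
\end{equation}

Let $\BB$ be the separable Banach space of continuous functions with $g(t)=o(|t|)$ at infinity, normed by $\|g\|=\sup_t|g(t)|/(1+|t|)$. The map $f\mapsto h_f$ is continuous from $\mathcal H$ to $\BB$. The process $G$ has a continuous version by Kolmogorov's criterion. Self-similarity gives $\E\sup_{|t|\le2^j}|G(t)|=C2^{j/2}$, so $\sum_j2^{-j}\sup_{|t|\le2^j}|G(t)|$ has finite mean. Hence $G\in\BB$ almost surely and $\E\|G\|<\infty$. By vector-valued martingale convergence, the series for $G$ converges almost surely in $\BB$.

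We use the following standard facts. For the first three, see \citet{bogachev1998}.
\begin{itemize}
\item[G1.] The laws of $G+h_f$ and $G$ are equivalent. For symmetric Borel $S\subset\BB$, $\PP(G\in h_f+S)\ge e^{-|f|^2/2}\PP(G\in S)$.
\item[G2.] The set $\mathcal C=\{h_f:|f|\le1\}$ is compact in $\BB$. If $S$ is open and $\PP(G\in S)\ge1/2$, then $\PP(G\in S+z\mathcal C)\ge\Phi(z)$ for $z\ge0$ \citep{borell1975}.
\item[G3.] Put $\Lambda(S)=\inf\{|f|^2/2:h_f\in S\}$. As $\epsilon\downarrow0$, the quantity $\epsilon^2\log\PP(\epsilon G\in S)$ has lower limit at least $-\Lambda(S)$ if $S$ is open, and upper limit at most $-\Lambda(S)$ if $S$ is closed.
\item[G4.] A continuous Gaussian process on a $\sigma$-compact metric space, whose increments between distinct points have positive variance, almost surely has at most one maximizer \citep[Lemma 2.6]{kim1990}.
\end{itemize}

For $g\in\BB$, the maximizers of $g-q$ form a nonempty compact set. If $g_k\to g$ in $\BB$, maximizers of $g_k-q$ are bounded and their limit points maximize $g-q$. Consequently
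\[
\OO=\{g\in\BB:\ c^\top t<0\text{ for every maximizer }t\text{ of }g-q\}
\]
is open. By G4, $U=\PP(G+G'\in\OO\mid G)$.

The map $g\mapsto\lambda^2g(\cdot/\lambda)$ fixes $q$, multiplies maximizers by $\lambda$, and preserves $\OO$. It sends $G$ to a process with the law of $\lambda^{3/2}G$. It sends $h_f$ to $h_{\lambda^{3/2}D_\lambda f}$, where $D_\lambda f(u,x)=\lambda^{-1/2}f(u,x/\lambda)$ is a unitary operator. Hence, for all $\epsilon>0$,
\begin{equation}\label{scale}
\tau(\epsilon G)\eqd\epsilon^{2/3}\tau(G),\qquad U\eqd U^\epsilon:=\PP(\epsilon G+\epsilon G'\in\OO\mid G).
\end{equation}

\subsection*{Symmetry and nonexistence of a normal pivot}

\begin{lemma}\label{lem:sym}
$\PP\{c^\top\tau(G+G')=0\}=0$, and $U\eqd1-U$.
\end{lemma}

\noindent\emph{Proof.} The argument for the first claim follows an idea of \citet{cattaneo2025}. By \eqref{scale}, it suffices to treat $\tau(G)$. Suppose that $\PP\{c^\top\tau(G)=0,\ |\tau(G)|<R-1\}>0$ for some $R$. Let $\tau_R$ denote the maximizer in \eqref{tau} over $|t|\le R$.

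For $|y|\le1$, put $g_y(t)=y^\top Vt$. Completing the square and using the stationary increments of $G$ gives $\tau(G+g_y)\eqd\tau(G)+y$. Hence $\PP\{c^\top\tau_R(G+g_y)=c^\top y\}>0$. By \eqref{linear} and G1, also $\PP\{c^\top\tau_R(G)=c^\top y\}>0$. The variable $c^\top\tau_R(G)$ would then have uncountably many atoms, which is impossible.

For the second claim, the reflection $t\mapsto-t$ preserves $q$ and the law of $(G,G')$, and it changes the sign of $\tau$. \qed

\begin{lemma}\label{lem:K}
$K$ is continuous, is strictly increasing on $(0,1)$, and satisfies $0<K(a)<a$ for $0<a<1/2$. There is $\kappa>1$ such that $2K(\alpha/2)\le\alpha^\kappa$ for all small $\alpha$.
\end{lemma}

\noindent\emph{Proof.} Let $A$ be the Borel set of sequences $x$ for which $\sum_jx_jh_{f_j}$ converges in $\BB$ to a point of $\OO$. Then $U=\PP(\xi+\xi'\in A\mid\xi)$, and $\E U=1/2$ by Lemma~\ref{lem:sym}. So Theorem~\ref{thm:dich} applies, with $H$ symmetric, and $K$ is continuous.

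The set $\mathcal A=\{f\in\mathcal H:h_f\in\OO\}$ is open and is invariant under each $\lambda^{3/2}D_\lambda$. It is nonempty, because with probability $1/2$ the partial sums of the series for $G+G'$ eventually lie in $\OO$. Fix $f_0$ and $\eta>0$ such that $\mathcal A$ contains the closed ball of radius $\eta$ about $f_0$.

\emph{Step 1: every $f$ with $|f|\le1$ is at distance less than one from $\mathcal A$.} Put
\[
f_\lambda=\lambda^{3/2}(D_\lambda f_0+\eta f)=\lambda^{3/2}D_\lambda(f_0+\eta D_\lambda^{-1}f)\in\mathcal A .
\]
Splitting the integral at $|x|=\lambda^{1/2}$ gives
\[
|\langle D_\lambda f_0,f\rangle|\le|f_0|\,\big|f\ind\{|x|\le\lambda^{1/2}\}\big|+\big|f_0\ind\{|x|>\lambda^{-1/2}\}\big|\,|f|,
\]
which tends to zero as $\lambda\downarrow0$. Therefore
\[
|f_\lambda-f|^2=|f|^2-2\lambda^{3/2}\{\eta|f|^2+o(1)\}+O(\lambda^3).
\]
This is less than one for small $\lambda$, both when $|f|<1$ and when $|f|=1$.

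\emph{Step 2: the tail bound.} Let $S_\delta$ be the open ball of radius $\delta$ about zero in $\BB$. By Step 1, each $g\in\mathcal C$ has some $k_g\in\mathcal H$ and $\delta_g>0$ with
\[
|k_g|<1,\qquad g+h_{k_g}+S_{3\delta_g}\subset\OO .
\]
Cover $\mathcal C$ by finitely many of the sets $g+S_{\delta_g}$. Let $\delta$ be the smallest of their radii, and let $r\in(0,1)$ bound the corresponding norms $|k_g|$. Every $\tilde g\in\mathcal C+S_\delta$ then has some $k$ with $|k|\le r$ and $\tilde g+h_k+S_\delta\subset\OO$.

Take $\epsilon$ so small that $\PP(\epsilon G\in S_\delta)\ge1/2$. On the event $\{\epsilon G\in\mathcal C+S_\delta\}$, G1 gives
\[
U^\epsilon\ge\PP(\epsilon G'\in h_k+S_\delta)\ge\tfrac12e^{-r^2/(2\epsilon^2)} .
\]
By G2, the complementary event has probability at most $1-\Phi(1/\epsilon)\le\frac12e^{-1/(2\epsilon^2)}$. Set $\alpha=e^{-r^2/(2\epsilon^2)}$. By \eqref{scale} and the continuity of $K$, we obtain $2K(\alpha/2)\le\alpha^\kappa$ with $\kappa=r^{-2}>1$.

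\emph{Step 3: conclusion.} Step 2 shows that $U$ is not uniform. Case (b) of Theorem~\ref{thm:dich} therefore holds, and $K(a)<a$ for all $a\in(0,1/2)$.

Now choose $\delta'>0$ with $h_{f_0}+S_{2\delta'}\subset\OO$. For small $\epsilon$, the event $\{\epsilon G\in h_{f_0}+S_{\delta'}\}$ has positive probability by G1. On it, $U^\epsilon\ge\PP(\epsilon G'\in S_{\delta'})$, and this bound tends to one as $\epsilon\downarrow0$. By \eqref{scale}, the essential supremum of $U$ is one. Symmetry gives $0<K<1$ on $(0,1)$, and (b) makes $K$ strictly increasing there. \qed

\section{Proof of Theorem \ref{thm:main}}

Let $w^{(0)}=(1,\dots,1)$, and let $w^{(1)},\dots,w^{(k)}$ be independent draws of the weights. Denote the corresponding estimates by $\hat\theta^{(0)},\dots,\hat\theta^{(k)}$. Put $G_0=0$, and let $G,G_1,\dots,G_k$ be independent copies of $G$. The next lemma is a joint version of the known limits described in Section~\ref{sec:1}. We write VW for \citet{vaart1996}.

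\begin{lemma}\label{lem:joint}
Under R1--R5, $\big(n^{1/3}(\hat\theta^{(j)}-\theta_0)\big)_{0\le j\le k}\Rightarrow\big(\tau(G+G_j)\big)_{0\le j\le k}$.
\end{lemma}

\noindent\emph{Proof.} The law of large numbers, or in the multinomial case a computation of means and variances, gives in probability
\begin{equation}\label{weights}
\frac1n\sum_iw_i^{(j)}\to1,\qquad \frac1n\sum_iw_i^{(j)}w_i^{(l)}\to1+\ind\{j=l\ge1\},\qquad n^{-4/3}\sum_i(w_i^{(j)})^3\to0 .
\end{equation}
We pass to subsequences along which these limits hold almost surely, and condition on the weights. It then suffices to treat nonrandom weights satisfying \eqref{weights}.

\emph{Rate.} Fix one weight vector $w$, with average $\bar w$. Let $F$ be an envelope of a subclass of $\{m_\theta\}$ that contains $m_{\theta_0}$. By R2 and VW, Theorem 2.6.7, the covering numbers of this subclass under the semimetric $\{\sum_iw_i^2(m_\theta-m_{\tilde\theta})^2(X_i)\}^{1/2}$ satisfy
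\begin{equation}\label{entropy}
N(\epsilon)\le(C\Gamma/\epsilon)^v\quad(0<\epsilon\le\Gamma),\qquad \Gamma^2=\sum_iw_i^2F(X_i)^2,
\end{equation}
where $C$ and $v$ depend only on the VC index. Symmetrization and Dudley's entropy bound give, over the subclass,
\[
\E\sup_\theta|M_n^w(\theta)-\bar wM(\theta)|\le C'n^{-1}\E\Gamma\le C''n^{-1/2}\{\E F(X)^2\}^{1/2}.
\]
For the whole class, this bound and R1 give consistency. For $|\theta-\theta_0|\le\delta$, the bound is $O(\sqrt{\delta/n})$ by R3. The rate theorem (VW, Theorem 3.2.5), applied to $M_n^w/\bar w$ with modulus $\sqrt\delta$, yields $\hat\theta^{(j)}-\theta_0=O_p(n^{-1/3})$.

\emph{Local processes.} For $|t|\le R$, define
\[
Z_{ni}(j,t)=n^{-1/3}w_i^{(j)}m_{\theta_0+tn^{-1/3}}(X_i).
\]
These processes are independent over $i$. We check the three hypotheses of the functional central limit theorem in VW, Theorem 2.11.1.
\begin{itemize}
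\item[1.] The Lindeberg condition holds because R3 and \eqref{weights} give
\[
\sum_i\E\sup_{|t|\le R}|Z_{ni}(j,t)|^3\le Cn^{-4/3}\sum_i(w_i^{(j)})^3\to0 .
\]
\item[2.] By R4, $\sum_i\E\{Z_{ni}(j,s)-Z_{ni}(j,t)\}^2\le C\{L(s-t)+o(1)\}$ uniformly. This tends to zero uniformly over $|s-t|\le\delta_n$ whenever $\delta_n\downarrow0$.
\item[3.] Apply \eqref{entropy} with $F=F_{Rn^{-1/3}}$. Since $n^{-1/3}\Gamma=O_p(1)$ by R3, the entropy integral over $(0,\delta_n)$ for the random semimetric $[\sum_i\{Z_{ni}(j,s)-Z_{ni}(j,t)\}^2]^{1/2}$ tends to zero in probability.
\end{itemize}

By R1, the mean of $\sum_iZ_{ni}(j,t)$ tends to $-q(t)$ uniformly. By R4 and \eqref{weights}, the covariance between its values at $(j,s)$ and $(l,t)$ tends to
\[
(1+\ind\{j=l\ge1\})\,\tfrac12\{L(s)+L(t)-L(s-t)\}.
\]
Thus the processes $n^{2/3}M_n^{w^{(j)}}(\theta_0+tn^{-1/3})$ converge jointly to $G+G_j-q$, uniformly on compact sets.

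Finally, apply the argmax theorem (VW, Theorem 3.2.2) to the sum of these $k+1$ processes, evaluated at separate arguments $t_0,\dots,t_k$. The limit is continuous and has a unique maximizer by G4, and the rescaled estimates are tight approximate maximizers. \qed

\begin{lemma}\label{lem:Un}
Under R1--R5, $\PP^*(\hat\psi^*\le\psi_0+x_n)\Rightarrow U$ for every nonrandom $x_n=o(n^{-1/3})$. Also $\PP^*(\hat\psi^*\ge\psi_0)\Rightarrow1-U$.
\end{lemma}

\noindent\emph{Proof.} We compute moments through independent replicates, a device also used by \citet{bucher2019}. By conditional independence, Lemma~\ref{lem:joint}, the delta method and Lemma~\ref{lem:sym},
\begin{align*}
\E\{\PP^*(\hat\psi^*\le\psi_0+x_n)\}^k&=\PP\{\psi(\hat\theta^{(j)})\le\psi_0+x_n,\ 1\le j\le k\}\\
&\to\PP\{c^\top\tau(G+G_j)<0,\ 1\le j\le k\}=\E U^k .
\end{align*}
Laws on $[0,1]$ converge when all their moments do. The second claim is proved in the same way. \qed

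\medskip
Statement \eqref{onesided} now follows from \eqref{miss} and Lemmas~\ref{lem:sym}, \ref{lem:K} and \ref{lem:Un}. Adding the two disjoint events gives \eqref{cover}, and the claim about $\kappa$ is part of Lemma~\ref{lem:K}.

For the length, put $T_n^*=n^{1/3}(\hat\psi^*-\psi_0)$. If $\hat I^s$ is not contained in $[\psi_0-Rn^{-1/3},\psi_0+Rn^{-1/3}]$, then $\PP^*(|T_n^*|\ge R)\ge\alpha/2$. By Markov's inequality, this has probability at most $2\PP(|T_n^*|\ge R)/\alpha$. The sequence $T_n^*$ is tight by Lemma~\ref{lem:joint}. \qed

\section{Proofs of Propositions \ref{prop:B} and \ref{prop:basic}}

\emph{Proposition \ref{prop:B}.} Let $Q$ be the $j$th smallest of $B$ independent uniform variables, independent of everything else. It has mean $j/(B+1)$ and density $\pi(v)\propto v^{j-1}(1-v)^{B-j}$.

Given the data, the number of replicates at or below $\psi_0$ is binomial with parameters $B$ and $U_n$. Hence
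\[
\PP(\psi_0<\hat\psi^*_{(j)})=\PP(U_n<Q)\to\E K(Q).
\]
By symmetry, the error on the other side has the same limit. Since $K(1-v)=1-K(v)$,
\begin{equation}\label{beta}
\E K(Q)-\frac j{B+1}=\int_0^{1/2}\{K(v)-v\}\{\pi(v)-\pi(1-v)\}\,dv .
\end{equation}
On $(0,1/2)$ the first factor is negative. The second is positive because $j-1<B-j$. \qed

\medskip
\noindent\emph{Proposition \ref{prop:basic}.} Put $T=c^\top\tau(G)$. We first show that for some $\Lambda_0\in(0,\infty)$,
\begin{equation}\label{tail}
\log\PP(T>s)\sim\log\PP(T\ge s)\sim-\Lambda_0s^3\qquad(s\to\infty).
\end{equation}
Let $\mathcal F$ be the closed set of $g\in\BB$ for which some maximizer of $g-q$ has $c^\top t\ge1$. Let $\mathcal G\subset\mathcal F$ be the open set for which all maximizers have $c^\top t>1$. By \eqref{scale} and G3 with $\epsilon=s^{-3/2}$, it suffices to prove that $0<\Lambda(\mathcal F)=\Lambda(\mathcal G)<\infty$.

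A maximizer of $h_f-q$ satisfies $q(t)\le h_f(t)\le|f|L(t)^{1/2}$, so $\Lambda(\mathcal F)>0$. Reflecting and dilating $h_{f_0}$ gives a point of $\mathcal G$, so $\Lambda(\mathcal G)<\infty$.

For the equality, let $h_f\in\mathcal F$, with a maximizer $t_0$ such that $c^\top t_0\ge1$. Take an open ball containing all maximizers of $h_f-q$. By \eqref{linear}, choose $k$ with $h_k(t)=c^\top t$ on that ball. For small $\delta>0$, every maximizer $t$ of $h_{f+\delta k}-q$ lies in the ball. Comparing its value with the value at $t_0$ gives $c^\top t\ge c^\top t_0\ge1$. For any $\lambda>1$, the element $\lambda^{3/2}D_\lambda(f+\delta k)$ therefore yields a point of $\mathcal G$. Letting $\delta\downarrow0$ and $\lambda\downarrow1$ gives $\Lambda(\mathcal G)\le|f|^2/2$, which proves \eqref{tail}.

Now put $a=\alpha/2$ and $T_n=n^{1/3}(\hat\psi-\psi_0)$. The interval $\hat I^b$ lies above $\psi_0$ when $\PP^*(T_n^*\ge2T_n)<a$. This occurs if $T_n>s$ and $\PP^*(T_n^*\ge2s)<a$. By Lemma~\ref{lem:joint} and \eqref{scale}, $T_n\Rightarrow T$ and $T_n^*\Rightarrow2^{1/3}T$. Markov's inequality then gives
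\[
\liminf_{n\to\infty}\PP(\psi_0\notin\hat I^b)\ge\PP(T>s)-a^{-1}\PP(T\ge2^{2/3}s).
\]
Fix $\beta'\in(1/3,\beta)$ and take $s^3=\beta'\log(1/a)/\Lambda_0$. By \eqref{tail}, the right side is $a^{\beta'+o(1)}-a^{4\beta'-1+o(1)}$ as $a\downarrow0$. Since $4\beta'-1>\beta'$, this exceeds $\alpha^\beta$ for small $\alpha$. \qed

\section{Proof of Theorem \ref{thm:double}}

Let $U_S(x)$ be the bootstrap probability, computed from $S$, that the estimate is at most $x$. Then $Z_S=U_S(\hat\psi)$. Put $x_n=(bn)^{-1/6}$, so that $n^{-1/3}=o(x_n)$ and $x_n=o(b^{-1/3})$. With probability tending to one, $|\hat\psi-\psi_0|\le x_n$, and then
\[
U_S(\psi_0-x_n)\le Z_S\le U_S(\psi_0+x_n)\qquad\text{for every }S .
\]

Fix $a\in(0,1)$ and either sign. The average of $\ind\{U_S(\psi_0\pm x_n)\le a\}$ over $S$ is a $U$-statistic of order $b$ with a kernel in $[0,1]$. Its variance is at most $b/n$ by Hoeffding's variance bound. Its mean tends to $K(a)$ by Lemma~\ref{lem:Un}, applied at sample size $b$. Hence the empirical distribution function of the $Z_S$ converges to $K$ in probability at each $a$.

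By Lemma~\ref{lem:K}, $K$ is continuous and strictly increasing on $(0,1)$, with $K(\alpha/2)<\alpha/2<1/2=K(1/2)$. Thus $\hat a\to a_\alpha\in(\alpha/2,1/2)$ in probability. By \eqref{miss}, Lemma~\ref{lem:Un} and Slutsky's theorem, each one-sided error of $\hat I^d$ tends to $K(a_\alpha)=\alpha/2$. \qed

\section{Proof of Proposition \ref{prop:mono}}

The proofs of \eqref{onesided}, \eqref{cover} and Proposition~\ref{prop:B} use the estimator only through the limit laws of $\PP^*(\hat\psi^*\le\psi_0)$ and $\PP^*(\hat\psi^*\ge\psi_0)$. It therefore suffices to show that both converge in distribution to $Z_B$. We use the usual switch relation to reduce each problem to a scalar M-estimator of $x_0$. This auxiliary estimator depends on $\psi_0$, which is harmless because it appears only in the proof.

\emph{Problem (i).} Take $m_s(x)=\ind\{x\le s\}-\psi_0s$, centered at $s=x_0$. The uncentered resampled criterion is zero at $s=0$ and negative for $s>1/\psi_0$. We may thus take $\Theta=[0,1/\psi_0]$, which has $x_0$ in its interior. The function $M$ is concave, and R1--R4 hold with
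\[
V=-p'(x_0),\qquad L(t)=\psi_0|t|,\qquad F_\delta(x)=\ind\{|x-x_0|\le\delta\}+\psi_0\delta .
\]
Let $s_-^*$ and $s_+^*$ be the smallest and largest maximizers of the resampled criterion. They are also the extreme maximizers of its least concave majorant. Hence
\begin{gather*}
\{s_-^*<x_0\}\subset\{\hat\psi^*\le\psi_0\}\subset\{s_-^*\le x_0\},\\
\{s_+^*>x_0\}\subset\{\hat\psi^*\ge\psi_0\}\subset\{s_+^*\ge x_0\}.
\end{gather*}
By Lemma~\ref{lem:Un} and Remark~\ref{rem:bayes}, the conditional probability of each of the four outer events converges in distribution to $Z_B$. The same is then true of the two inner events.

\emph{Problem (ii).} Take $m_s(x,y)=(\psi_0-y)\ind\{x<s\}$ on $\Theta=[0,1]$, centered at $s=x_0$. The function $M$ is monotone on each side of $x_0$, and R1--R4 hold with
\[
V=\mu'(x_0)p(x_0),\qquad L(t)=\sigma^2(x_0)p(x_0)|t|,\qquad F_\delta=|y-\psi_0|\,\ind\{|x-x_0|\le\delta\}.
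\]
Let $\hat\mu^*$ be the resampled fit. With $\inf\emptyset=1$, put
\[
s_-^*=\inf\{x\in[0,1]:\hat\mu^*(x)\ge\psi_0\},\qquad s_+^*=\inf\{x\in[0,1]:\hat\mu^*(x)>\psi_0\}.
\]
The fitted values are the slopes of the greatest convex minorant of the cumulative sum diagram. Consequently both $s_-^*$ and $s_+^*$ maximize the resampled criterion. By right-continuity,
\[
\{\hat\psi^*\ge\psi_0\}=\{s_-^*\le x_0\},\qquad\{\hat\psi^*\le\psi_0\}=\{s_+^*>x_0\}.
\]
Lemma~\ref{lem:Un} and Remark~\ref{rem:bayes} complete the proof. \qed

\end{document}
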